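\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\F{\mathbb{F}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fosp{\mathfrak{osp}}
\newcommand\fpe{\mathfrak{pe}}
\newcommand\fspe{\mathfrak{spe}}
\newcommand\fsq{\mathfrak{sq}}
\newcommand\op{\mathrm{op}}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\chr}{char}

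\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand\demo{\hfill$\blacksquare$}

\begin{document}

\title[Finitary simple Lie superalgebras]{Finitary simple Lie superalgebras over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the infinite-dimensional simple Lie superalgebras of finite-rank operators over an arbitrary field. For Lie algebras, this settles the cases not covered by the theorems of Baranov and Baranov--Strade, including characteristics $2$ and $3$. We also prove that a quasi-simple irreducible linear Lie superalgebra is classical whenever it contains a non-nilpotent homogeneous operator whose rank is small compared with the dimension of the module.
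\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra or superalgebra is \emph{finitary} if it has a faithful representation by operators of finite rank. The representation theory of Lie algebras ``at infinity'' starts from a theorem of A.~Baranov \cite{Bar99a}: the complex finitary simple Lie algebras of countably infinite dimension are $\fsl(\infty)$, $\fo(\infty)$ and $\fsp(\infty)$. In \cite{Bar99b} the classification was carried out in any infinite dimension over any field of characteristic zero, and in \cite{BS02} over algebraically closed fields of characteristic $p>3$. Structural results in positive characteristic appear in \cite{LP00}, and \cite{CF18} characterizes classical Lie algebras among those generated by extremal elements. The parallel problem for periodic groups was solved by J.~Hall \cite{Hal06}, using the classification of finite simple groups.

In \cite{Pen04}, I.~Penkov studied locally finite Lie superalgebras under a semisimplicity hypothesis. Weight modules over the resulting classical superalgebras at infinity have been investigated in \cite{CP20, GPS22}. It is natural to ask whether these superalgebras account for all finitary simple ones. As far as we know, this has been open even over $\C$. The same is true of the question for Lie algebras in characteristics $2$ and $3$, and over general fields of positive characteristic. One obstacle is that finite-dimensional subalgebras need not have Levi decompositions. Another is that in characteristics $2$ and $3$ the finite-dimensional simple Lie algebras have not been classified.

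We solve the problem over every field. The infinite-dimensional finitary simple Lie superalgebras are the commutator superalgebras $[R,R]$ and $[\Alt(R),\Alt(R)]$, where $R$ is an irreducible associative superalgebra of finite-rank operators on an infinite-dimensional space, and $\Alt(R)=\{a-a^*\mid a\in R\}$ for a superinvolution $*$ of $R$. We also determine the isomorphisms between them (Theorem~\ref{thm:main}). Over $\C$ and in countable dimension, the answer consists of the special linear, orthosymplectic, periplectic and queer series in Table~\ref{table1}. The proof is effective, and it gives a result in finite dimension too: if a quasi-simple Lie superalgebra acts irreducibly on $V$, some homogeneous element acts as a non-nilpotent operator of rank $r$, and $\dim V>264\,r^6$, then its image in $\End V$ is one of these commutator superalgebras (Theorem~\ref{thm:rank}). For groups, related bounds are due to R.~Guralnick and J.~Saxl \cite{GS03}.

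The method comes from two steps in the work of L.~Calixto and I.~Penkov \cite{CP20} on bounded weight modules. First, the algebra acting on a finite-dimensional weight space is exhausted at a finite stage of the direct limit \cite[Lemma~A.1]{CP20}; this goes back to \cite[Lemma~4.2]{GP20}. Second, any one element commutes with an infinite tail, and so cannot change what that tail sees \cite[Lemma~5.4]{CP20}. We apply these observations to the associative envelope of a finitary Lie superalgebra $\g$. A finite-dimensional corner of the envelope takes the place of the weight space, and finitely many elements of $\g$ suffice to produce it. On the tail annihilated by these elements, iterated brackets turn into associative products. No classification of finite-dimensional simple Lie superalgebras, and none of their representation theory, is needed. Envelopes with involution were used for a related purpose, in characteristic zero, in \cite{BBZ04}.

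Section~\ref{sec:prel} contains definitions and introduces the envelope. Tails are studied in Section~\ref{sec:tails}, and Section~\ref{sec:general} derives from them a criterion for $\g$ to contain a classical superalgebra. The classification is proved in Section~\ref{sec:classification}, and the bound on ranks in Section~\ref{sec:rank}. Two standard facts on associative superalgebras are proved in the Appendix.

\medskip

\paragraph{\textbf{Notation}} The ground field $\F$ is arbitrary, and $\dim$ is total dimension over $\F$. Subalgebras, ideals and submodules are $\Z_2$-graded, and $|a|$ is the parity of a homogeneous element. Associative superalgebras need not be unital; for an idempotent $e$, the symbol $1-e$ is used formally. We write $ST$ for the span of the products of elements of $S$ and $T$, and $\gen{S}$ for the associative subalgebra generated by $S$, with no unit adjoined. Every Lie superalgebra below is a graded subspace of an associative superalgebra, closed under $[a,b]=ab-(-1)^{|a||b|}ba$. Lie algebras are the purely even case. A simple Lie superalgebra is nonabelian by definition. In characteristic $2$, no squaring operation is part of the structure. We set $\g'=[\g,\g]$. A set of operators on a superspace $V$ is \emph{irreducible} if it contains a nonzero operator and its only invariant graded subspaces are $0$ and $V$.

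\section{Preliminaries}\label{sec:prel}

\subsection{Superinvolutions}
A \emph{superinvolution} of an associative superalgebra $A$ is a parity-preserving linear map $*$ with $a^{**}=a$ and $(ab)^*=(-1)^{|a||b|}b^*a^*$. Put
\[
\delta(a):=a-a^*,\qquad \Sk(A):=\{a\mid a^*=-a\},\qquad \Alt(A):=\delta(A),\qquad \fs(A):=\Alt(A)'.
\]
For $y,z\in\Sk(A)$ and $a\in A$, a direct computation gives
\begin{equation}\label{eq:delta}
[y,z]=\delta(yz),\qquad [\delta(a),y]=\delta([a,y]).
\end{equation}
Thus $\Sk(A)'\subseteq\Alt(A)\subseteq\Sk(A)$, and the second inclusion is an equality if $\chr\F\ne2$. In particular,
\begin{equation}\label{eq:second}
\g''\subseteq\fs(A)\quad\text{for every Lie subsuperalgebra }\g\subseteq\Sk(A).
\end{equation}
If $a,b$ are homogeneous and $ab=ba=0$, then also $a^*b^*=b^*a^*=0$, whence
\begin{equation}\label{eq:orth}
\delta(a)\delta(b)=-a^*b-ab^*,\qquad [\delta(a),\delta(b)]=-\delta(a^*b)-\delta(ab^*).
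\end{equation}

\subsection{Fitting decompositions}
Let $x$ be a homogeneous algebraic element of an associative superalgebra $A$. Put $t=x$ if $x$ is even, and $t=x^2$ if $x$ is odd. There is a unique idempotent $e=e(x)\in\gen{t}$ such that $te$ is invertible in $\gen{t}e$ and $t-te$ is nilpotent. It is even, and it is nonzero exactly when $x$ is not nilpotent. By uniqueness, homomorphisms commute with $x\mapsto e(x)$, and $e(x)^*=e(x)$ whenever $*$ is a superinvolution with $x^*=\pm x$.

\begin{lem}\label{lem:fitting}
Let $\g\subseteq A$ be a Lie subsuperalgebra and $x\in\g$ a homogeneous algebraic element. Set $e=e(x)$, $f=1-e$ and $P=\bigcap_k(\ad x)^k\g$. Then $\ad x$ is injective on $P$,
\[
fPf=0,\qquad f\g e=fPe,
\]
and the Lie subsuperalgebra generated by $P$ is an ideal of $\g$.
\end{lem}
\begin{proof}
The operator $\ad t$ equals $\ad x$ or $(\ad x)^2$, so it preserves $\g$. It is algebraic, being a difference of two commuting algebraic operators. Hence $\g=P\oplus Q$, where $\ad t$ is bijective on $P$ and nilpotent on $Q$.

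The four Peirce components of $A$ are $\ad t$-stable. On $fAf$ the operator $\ad t$ is nilpotent. On $fAe$ and $eAf$ it is bijective, since there it is the sum of a nilpotent and an invertible operator which commute. Therefore $fPf=0$ and $fQe=0$.

Over the algebraic closure of $\F$, the space $P$ becomes the sum of the generalized eigenspaces of the derivation $\ad t$ with nonzero eigenvalues. So $[Q,P]\subseteq P$, which gives the last assertion.
\end{proof}

We call an associative superalgebra $A$ \emph{finitary} if $\dim aAb<\infty$ for all $a,b\in A$. This property passes to subalgebras and finite products. Any algebra of finite-rank operators is finitary, with $\dim aAb\le\rk a\cdot\rk b$. A finitely generated subalgebra of a finitary superalgebra is finite dimensional, because all words of length at least three in the generators $a_i$ lie in $\sum a_iAa_j$. In particular, all elements are algebraic.

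\begin{lem}\label{lem:engel}
Let $\g$ be a Lie subsuperalgebra of a finitary superalgebra. If all homogeneous elements of $\g$ are nilpotent, then $\gen{\g}$ is locally nilpotent.
\end{lem}
\begin{proof}
We use Jacobson's form of Engel's theorem \cite[Chapter~II, \S2]{Jac62}. It says that a set $S$ of nilpotent operators on a finite-dimensional space generates a nilpotent algebra, provided that for all $a,b\in S$ we have $ab+\gamma ba\in S$ for some scalar $\gamma$. Given a finite set $Y\subseteq\g$ of homogeneous elements, apply this to the homogeneous elements of $\g\cap\gen{Y}$, acting on $\F1\oplus\gen{Y}$ by left multiplication.
\end{proof}

\subsection{Standard pairs}
Let $R\subseteq\End V$ be an irreducible associative superalgebra of finite-rank operators. By Lemma~\ref{lem:A1}, $R$ is simple. Let $R^{\op}$ denote $R$ with the product $a\circ b=(-1)^{|a||b|}ba$. A \emph{standard pair on $V$} is a pair $(A,*)$ of one of the following types, for some such $R$:
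\begin{enumerate}
\item[(I)] $A=R\times R^{\op}$ and $(a,b)^*=(b,a)$;
\item[(II)] $A=R$ and $*$ is a superinvolution of $R$.
\end{enumerate}
In both cases $A$ acts on $V$ through a surjection $A\to R$. This map is injective on $\Sk(A)$, and we identify $\Sk(A)$ with its image. For type (I) we then have $\Sk(A)=\Alt(A)=R$ and $\fs(A)=[R,R]$.

The superalgebra $A$ is finitary, its only $*$-stable ideals are $0$ and $A$, and its left and right annihilators vanish. Consequently, $AaA=A$ for every nonzero homogeneous $a$ with $a^*=\pm a$.

\begin{lem}\label{lem:idempotent}
If $(A,*)$ is a standard pair on $V$, then $A$ contains a nonzero even idempotent $e=e^*$. Every such idempotent satisfies $\dim Ae\ge\dim V$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:A1} there are $0\ne a\in R$ and an even $b\in R$ with $ba=a$. For type (I), take $e=(e(b),e(b))$. For type (II), the element $u=b+b^*-b^*b$ satisfies $u^*=u$ and $ua=a$, so we can take $e=e(u)$.

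Any nonzero even idempotent $e=e^*$ fixes a homogeneous vector $v\ne0$. The map $Ae\to V$, $a\mapsto av$, is then surjective.
\end{proof}

\begin{lem}\label{lem:envelope}
Let $\g\subseteq\End V$ be an irreducible Lie superalgebra of finite-rank operators, and let $R=\gen{\g}$. There is a standard pair $(A,*)$ associated with $R$ such that $\g\subseteq\Sk(A)$ and $\g$ generates $A$.
\end{lem}
\begin{proof}
The map $y\mapsto(y,-y)$ embeds $\g$ in $\Sk(R\times R^{\op})$. Let $A$ be the associative subalgebra generated by the image. It is $*$-stable and projects onto both factors. Hence the kernel of $A\to R$ is an ideal of the simple superalgebra $0\times R^{\op}$. If this kernel is nonzero, then $A=R\times R^{\op}$. Otherwise $A\cong R$, and we transport the superinvolution to $R$.
\end{proof}

\section{Tails}\label{sec:tails}

In this section $A$ is a finitary superalgebra with a superinvolution, and $e=e^*$ is a nonzero even idempotent. We set
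\[
f:=1-e,\qquad B:=eAe,\qquad d:=\dim B<\infty,\qquad Z:=Ae.
\]
Then $Z$ is a right $B$-module, and $u^*v\in B$ for $u,v\in Z$. For homogeneous $u,v\in Z$, the conditions $u^*v=0$ and $v^*u=0$ are equivalent. If $a\in A$ is homogeneous, then $\{n\in Z\mid an=0\}$ is a $B$-submodule of finite codimension $\dim aZ$. We think of finite intersections of these submodules as the \emph{tails} of $Z$.

\subsection{Brackets on a tail}\label{sec:brackets}
Let $\g\subseteq\Sk(A)$ be a Lie subsuperalgebra which generates $A$. Assume that $e=e(x)$ for a homogeneous non-nilpotent element $x\in\g$. Let $P$ be as in Lemma~\ref{lem:fitting}, and define
\[
N:=f\g e=fPe,\qquad M:=\{m\in N\mid\delta(m)\in\g\}.
\]

\begin{lem}\label{lem:NB}
The following statements hold.
\begin{enumerate}
\item $Z=B\oplus NB$.
\item The codimension of $M$ in $N$ is at most $d$.
\item $\dim yZ\le 2d$ for all $y\in P$.
\end{enumerate}
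\end{lem}
\begin{proof}
Let $a\in P$ and $m=fae$. Since $faf=0$, we have $fa=m$.

(a). The space $B+NB$ contains $e$, so it is enough to show that it is stable under left multiplication by $\g$. For $y\in\g$ we have $yB\subseteq(eye+fye)B\subseteq B+NB$ and $eym\in B$. If $y$ and $a$ are homogeneous, then
\[
f[y,a]e=fym+(fye)(eae)-(-1)^{|y||a|}m(eye).
\]
The left side lies in $N\subseteq NB$, so $fym\in NB$. Thus $yNB\subseteq B+NB$.

(b). We have $m^*=-eaf$, so $\delta(m)=a-eae$. Hence $M$ is the kernel of a linear map from $N$ to $(\g+B)/\g$.

(c). We have $aZ\subseteq eaZ+mZ\subseteq B+mB$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $Y\subseteq\g$ be a finite set of homogeneous elements, and let $M_Y:=\{m\in M\mid Ym=0\}$. Then
\[
\delta(M_Y\gen{Y})\subseteq\g,\qquad \dim N/M_Y\le d+\sum_{y\in Y}\dim yZ.
\]
\end{lem}
\begin{proof}
The inequality follows from Lemma~\ref{lem:NB}(b). Let $m\in M_Y$ and $y_1,\dots,y_k\in Y$. We show by induction on $k$ that $\delta(my_1\cdots y_k)\in\g$. The case $k=0$ is the definition of $M$. For $k>0$, the element $a=my_1\cdots y_{k-1}$ satisfies $y_ka=0$. So \eqref{eq:delta} gives
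\[
\delta(ay_k)=\delta([a,y_k])=[\delta(a),y_k]\in\g.\qedhere
\]
\end{proof}

\subsection{Tails in a standard pair}
Now assume that $(A,*)$ is a standard pair, and let $e=e^*$ be any nonzero even idempotent. Since $A=AeA$, the products $uv^*$ with homogeneous $u,v\in Z$ span $A$.

\begin{lem}\label{lem:unit}
Let $X\subseteq Z$ be a $B$-submodule of finite codimension $\kappa$, with $\dim Z>2\kappa$. Then there are homogeneous $n_i,n_i'\in X$ such that $\sum_{i=1}^d n_i^*n_i'=e$.
\end{lem}
\begin{proof}
The space $X^*X$ is a $*$-stable ideal of $B$. By Lemma~\ref{lem:A2}(a), it equals $0$ or $B$.

Suppose that $X^*X=0$. Then each $n\in X$ defines a $B$-linear map $Z/X\to B$, $z\mapsto n^*z$. If this map vanishes, then $n^*A=n^*AeA=0$, so $n=0$. Lemma~\ref{lem:A2}(b) now gives $\dim X\le\dim\Hom_B(Z/X,B)=\kappa$, contrary to the assumption.

Thus $X^*X=B$, and $B$ has a basis consisting of products $n^*n'$ with homogeneous $n,n'\in X$. It remains to expand $e$ in this basis.
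\end{proof}

Let $u,v,n,n'\in Z$ be homogeneous, with $u^*n'=v^*n=0$. The elements $a=(un^*)^*=\pm nu^*$ and $b=n'v^*$ satisfy $ab=ba=0$. By \eqref{eq:orth},
\begin{align}
\delta(a)\delta(b)&=-u\,n^*n'\,v^*\pm n\,u^*v\,n'^*,\label{eq:product}\\
[\delta(a),\delta(b)]&=-\delta(u\,n^*n'\,v^*)\pm\delta(n\,u^*v\,n'^*).\label{eq:bracket}
\end{align}
The last terms in these formulas are errors. We remove them by using two mutually orthogonal parts of a tail.

\begin{lem}\label{lem:two}
Let $\fh\subseteq\Sk(A)$ be a Lie subsuperalgebra, and let $u_1,v_1,u_2,v_2\in Z$ be homogeneous. Suppose that $X\subseteq Z$ is a $B$-submodule of finite codimension $\kappa$, that $\dim Z>2\kappa+4d^2$, and that
\begin{equation}\label{eq:hyp}
w^*X=0,\qquad\delta(Xw^*)\subseteq\fh\qquad\text{for all }w\in\{u_1,v_1,u_2,v_2\}.
\end{equation}
Then $[\delta(u_1v_1^*),\delta(u_2v_2^*)]\in\fh$ and $u_1v_1^*u_2v_2^*\in\gen{\fh}$.
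\end{lem}
\begin{proof}
Choose $n_i,n_i'\in X$ as in Lemma~\ref{lem:unit}, and put
\[
T_1:=\sum_{i=1}^d\bigl(n_iBn_i'^*+n_i'Bn_i^*\bigr).
\]
Apply \eqref{eq:product} and \eqref{eq:bracket} to $u_1,v_1,n_i,n_i'$. By \eqref{eq:hyp}, the elements $\delta(a)$ and $\delta(b)$ which occur belong to $\fh$. Summing over $i$, we obtain
\begin{equation}\label{eq:modT}
u_1v_1^*\in\gen{\fh}+T_1,\qquad\delta(u_1v_1^*)\in\fh+T_1.
\end{equation}

The submodule $X':=\{k\in X\mid n_i^*k=n_i'^*k=0\text{ for all }i\}$ has codimension at most $\kappa+2d^2$ in $Z$, so Lemma~\ref{lem:unit} applies to it as well. Repeating the construction inside $X'$, we get a graded subspace $T_2$ for which \eqref{eq:modT} holds with the index $1$ replaced by $2$.

By the definition of $X'$, we have $T_1T_2=T_2T_1=0$. By \eqref{eq:hyp}, both $T_1$ and $T_2$ annihilate the elements $u_jv_j^*$ and $v_ju_j^*$ on either side. Choose $z_j\in T_j$ with $\delta(u_jv_j^*)+z_j\in\fh$. Then
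\[
[\delta(u_1v_1^*),\delta(u_2v_2^*)]=[\delta(u_1v_1^*)+z_1,\ \delta(u_2v_2^*)+z_2]\in\fh.
\]
The second assertion follows in the same way from the first inclusion in \eqref{eq:modT}.
\end{proof}

\section{A general criterion}\label{sec:general}

In this section $(A,*)$ is a standard pair, and $\g$, $x$, $e$ are as in Section~\ref{sec:brackets}. Since $B$ is finite dimensional and $\g$ generates $A$, there is a finite set $Y\subseteq\g$ of homogeneous elements with $B\subseteq\gen{Y}$.

\begin{prop}\label{prop:criterion}
Let $Y$ be such a set, and let $c=\sum_{y\in Y}\dim yZ$. If
\[
\dim Z>2cd+24d^3,
\]
then $\fs(A)\subseteq\g$.
\end{prop}
\begin{proof}
Fix homogeneous $u_1,v_1,u_2,v_2\in Z$. It suffices to show that $[\delta(u_1v_1^*),\delta(u_2v_2^*)]\in\g$, since these brackets span $\fs(A)$.

Let $b_1,\dots,b_d$ be a homogeneous basis of $B$. By Lemma~\ref{lem:NB}(a), each homogeneous $w\in Z$ can be written as
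\[
w=b+\sum_{i=1}^d(y_ie-ey_ie)\,b_i,
\]
with $b\in B$ and homogeneous $y_i\in P$. Hence, by adding at most $4d$ homogeneous elements of $P$ to $Y$, we obtain a set $Y'$ such that $C:=\gen{Y'}$ contains $B$ and $u_1,v_1,u_2,v_2$. The algebra $C$ is $*$-stable, because $Y'\subseteq\Sk(A)$.

Put $X:=M_{Y'}B$. Then $CX=0$, and Lemma~\ref{lem:tail} gives $\delta(XC)\subseteq\g$. Thus \eqref{eq:hyp} holds with $\fh=\g$.

By Lemmas~\ref{lem:NB}(c) and~\ref{lem:tail}, the codimension of $M_{Y'}$ in $N$ is at most $d+c+8d^2$. By Lemma~\ref{lem:NB}(a), the codimension $\kappa$ of $X$ in $Z$ is therefore at most $d+d(d+c+8d^2)$. So
\[
2\kappa+4d^2\le 2cd+16d^3+6d^2+2d\le 2cd+24d^3<\dim Z,
\]
and Lemma~\ref{lem:two} applies.
\end{proof}

\section{Classification results}\label{sec:classification}

\subsection{Irreducible superalgebras}

\begin{theo}\label{thm:irreducible}
Let $V$ be an infinite-dimensional superspace, let $\g\subseteq\End V$ be an irreducible Lie superalgebra of finite-rank operators, and let $R=\gen{\g}$. Then
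\[
\fs(A)\subseteq\g\subseteq\Sk(A)
\]
for a standard pair $(A,*)$ associated with $R$. In other words, either $[R,R]\subseteq\g$, or $R$ has a superinvolution for which $\fs(R)\subseteq\g\subseteq\Sk(R)$.
\end{theo}
\begin{proof}
Take $(A,*)$ as in Lemma~\ref{lem:envelope}. By Lemma~\ref{lem:idempotent}, $A$ is not locally nilpotent. So Lemma~\ref{lem:engel} provides a homogeneous non-nilpotent element $x\in\g$. For $e=e(x)$, the space $Z=Ae$ is infinite dimensional by Lemma~\ref{lem:idempotent}. The result now follows from Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{The superalgebras $\fs(A)$}
In characteristic different from $2$, simplicity theorems like the next proposition go back to I.~Herstein \cite{Her69}, and to S.~Montgomery \cite{Mon97} in the graded setting. For extension theorems for Lie isomorphisms, see \cite{BCM07}. Tails give short proofs of the statements we need, in all characteristics.

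\begin{prop}\label{prop:simple}
If $(A,*)$ is a standard pair on an infinite-dimensional superspace, then $\fs(A)$ is simple and generates $A$.
\end{prop}
\begin{proof}
Set $\fs=\fs(A)$, and fix $e$ as in Lemma~\ref{lem:idempotent}. Then $\dim Z=\infty$, so the inequalities in Lemmas~\ref{lem:unit} and~\ref{lem:two} hold for every submodule of finite codimension.

Let $u,v\in Z$ be homogeneous with $u^*v=0$. Apply Lemma~\ref{lem:unit} to the tail $\{n\in Z\mid u^*n=v^*n=0\}$, and sum \eqref{eq:bracket} over the resulting pairs $n_i,n_i'$. The error terms vanish, and we find that
\begin{equation}\label{eq:in.s}
u^*v=0\quad\Longrightarrow\quad\delta(uv^*)\in\fs.
\end{equation}
Hence, for any homogeneous $u_1,v_1,u_2,v_2\in Z$, the tail annihilated by $u_1^*,v_1^*,u_2^*,v_2^*$ satisfies \eqref{eq:hyp} with $\fh=\fs$. Lemma~\ref{lem:two} gives $A=A^2\subseteq\gen{\fs}$. In particular, $\fs$ is not abelian, since otherwise $e$ would be central in $A$ and $Z=B$.

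Let $J$ be a nonzero ideal of $\fs$, and let $0\ne y\in J$ be homogeneous. Denote by $I$ the space of all $w\in eA$ such that $\{n\in Z\mid\delta(nw)\in J\}$ has finite codimension in $Z$. Take homogeneous $v\in Z$ and $y_1,\dots,y_k\in\fs$, where $k\ge0$. If $n\in Z$ is annihilated by $v^*,y,y_1,\dots,y_k$, then $\delta(nv^*)\in\fs$ by \eqref{eq:in.s}, and \eqref{eq:delta} yields
\[
\delta(nv^*yy_1\cdots y_k)=[\dots[[\delta(nv^*),y],y_1],\dots,y_k]\in J.
\]
So $v^*yy_1\cdots y_k\in I$. Since $\fs$ generates $A$, we conclude that $I\supseteq eAyA=eA$.

It follows that, for any homogeneous $u_1,v_1,u_2,v_2\in Z$, the $B$-submodule
\[
X=\{n\in Z\mid w^*n=0\text{ and }\delta(nBw^*)\subseteq J\text{ for }w=u_1,v_1,u_2,v_2\}
\]
has finite codimension. It satisfies \eqref{eq:hyp} with $\fh=J$. Therefore $\fs\subseteq J$ by Lemma~\ref{lem:two}.
\end{proof}

\begin{prop}\label{prop:iso}
Let $(A_1,*)$ and $(A_2,*)$ be standard pairs on infinite-dimensional superspaces. Every isomorphism $\varphi:\fs(A_1)\to\fs(A_2)$ extends uniquely to an isomorphism $A_1\to A_2$ commuting with $*$.
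\end{prop}
\begin{proof}
Uniqueness follows from Proposition~\ref{prop:simple}. Let $\g\subseteq A_1\times A_2$ be the graph of $\varphi$, and let $A=\gen{\g}$. Then $A$ is finitary and $*$-stable, and it projects onto both factors. Hence $A\cap(A_1\times0)$ is a $*$-stable ideal of $A_1\times 0$. If this ideal is zero, then $A$ is the graph of a surjective homomorphism $A_2\to A_1$ which commutes with $*$ and extends $\varphi^{-1}$. Its kernel is a proper $*$-stable ideal, so it is an isomorphism.

It remains to exclude the case $A_1\times0\subseteq A$. By Lemmas~\ref{lem:engel} and~\ref{lem:idempotent}, there is a homogeneous non-nilpotent $x_1\in\fs(A_1)$. Apply Section~\ref{sec:brackets} to $x=(x_1,\varphi(x_1))$. Here $e=(e_1,e_2)$ with $e_1\ne0$. Choose a finite set $Y\subseteq\g$ of homogeneous elements with $(e_1,0)\in\gen{Y}$. For $m=(m_1,m_2)\in M_Y$, Lemma~\ref{lem:tail} gives
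\[
(\delta(m_1),0)=\delta\bigl(m\,(e_1,0)\bigr)\in\g.
\]
As $\varphi$ is injective, $\delta(m_1)=0$, and so $m_1=(1-e_1)\delta(m_1)e_1=0$.

Since $M_Y$ has finite codimension in $N$, the projection of $N$ to $A_1$ is finite dimensional. By Lemma~\ref{lem:NB}(a), $A_1e_1$ is finite dimensional too. This contradicts Lemma~\ref{lem:idempotent}.
\end{proof}

\subsection{Main result}

\begin{theo}\label{thm:main}
Over any field $\F$, the assignment $(A,*)\mapsto\fs(A)$ induces a bijection from the isomorphism classes of standard pairs on infinite-dimensional superspaces to the isomorphism classes of infinite-dimensional finitary simple Lie superalgebras. Lie algebras correspond to the pairs with $A$ purely even.
\end{theo}
\begin{proof}
By Proposition~\ref{prop:simple}, $\fs(A)$ is a finitary simple Lie superalgebra which generates $A$. In particular, it is purely even if and only if $A$ is. It is infinite dimensional, since a finite-dimensional subspace of $A$ generates a finite-dimensional subalgebra. Injectivity is Proposition~\ref{prop:iso}.

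To prove surjectivity, let $\g\subseteq\End U$ be an infinite-dimensional simple Lie superalgebra of finite-rank operators. We claim that $\gen{\g}$ is not locally nilpotent. Choose homogeneous $a,b\in\g$ with $[b,a]\ne0$. The ideal generated by $[b,a]$ contains $a$. So $a=Ta$, where $T$ is a linear combination of nonempty products of operators $\ad y$, with $y$ in a finite subset $Y\subseteq\g$. Then $a=T^ka$ lies in the $k$-th power of $\gen{Y\cup\{a\}}$ for every $k$, which proves the claim.

By Lemma~\ref{lem:engel}, $\gen{\g}$ contains a nonzero even idempotent $e$. Pick a homogeneous $0\ne v\in eU$. By Zorn's lemma, the module $\gen{\g}v$ has a submodule which is maximal among those not containing $v$. The quotient $V$ is irreducible, and $e$ acts on it nontrivially. Since $\g$ is simple, it acts faithfully on $V$, by operators of finite rank. In particular, $\dim V=\infty$. Theorem~\ref{thm:irreducible} and \eqref{eq:second} now give $\fs(A)\subseteq\g=\g''\subseteq\fs(A)$.
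\end{proof}

\begin{rem}
In Theorem~\ref{thm:irreducible} we have $\g''=\fs(A)$, by \eqref{eq:second} and Proposition~\ref{prop:simple}. So $\g''$ is simple and irreducible on $V$. If $\chr\F\ne2$, then $\Sk(A)=\Alt(A)$ and already $\g'=\fs(A)$.
\demo
\end{rem}

\subsection{Algebraically closed fields}
Standard pairs are described by the structure theory of primitive rings with minimal one-sided ideals; see \cite[Chapter~IV]{Jac56}, and \cite{Rac98} for the graded version. Every irreducible superalgebra of finite-rank operators on $V$ has the form $R=V\otimes_DW$. Here $D$ is a finite-dimensional division superalgebra acting on $V$ from the right, $W$ is a left $D$-module with a nondegenerate pairing $(\cdot,\cdot):W\times V\to D$, and $v\otimes w$ acts by $z\mapsto v\,(w,z)$.

For algebraically closed $\F$, this leads to Table~\ref{table1}. There $\mathsf Q=\F\oplus\F\theta$, with $\theta$ odd and $\theta^2=1$, and $\beta$ is a nondegenerate form on $V$. The last column lists the direct limits, along the usual corner embeddings, of the finite-dimensional superalgebras $\fsl$, $\fsq=\fq'$, $\fosp$ and $\fspe=\fpe'$.

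\begin{table}[ht]
\small
\begin{tabular}{llll}
\toprule
$R$ & type of pair & $\Sk(A)$ & $\fs(A)$ in countable dimension\\
\midrule
$V\otimes W$ & (I) & $\fgl(V,W)$ & $\fsl(\infty|m)$, $0\le m\le\infty$\\
$V_{\bar0}\otimes W_{\bar0}\otimes\mathsf Q$ & (I) & $\fq(V_{\bar0},W_{\bar0})$ & $\fsq(\infty)$\\
$V\otimes V$ & (II), $\beta$ even & $\fosp(V,\beta)$ & $\fosp(\infty|2k)$, $0\le k\le\infty$,\\
 & & & $\fosp(m|\infty)$, $0\le m<\infty$\\
$V\otimes V$ & (II), $\beta$ odd & $\fpe(V,\beta)$ & $\fspe(\infty)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Standard pairs over an algebraically closed field of characteristic different from $2$}\label{table1}
\end{table}

\begin{cor}\label{cor:closed}
Let $\F$ be algebraically closed, and let $\g$ be an infinite-dimensional finitary simple Lie superalgebra.
\begin{enumerate}
\item If $\chr\F\ne2$, then $\g$ is isomorphic to the derived superalgebra of an entry in the third column of Table~\ref{table1}. If $\dim\g$ is countable, then $\g$ is isomorphic to an entry in the last column.
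\item If $\g$ is a Lie algebra and $\chr\F$ is arbitrary, then $\g$ is isomorphic to $\fgl(V,W)'$, or to the derived algebra of the span of the operators
\[
z\longmapsto\beta(w,z)v-\epsilon\,\beta(v,z)w,\qquad v,w\in V.
\]
Here $\epsilon=\pm1$, and $\beta$ is a nondegenerate bilinear form with $\beta(v,w)=\epsilon\beta(w,v)$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $\g=\fs(A)$ as in Theorem~\ref{thm:main}. In (a), $D$ equals $\F$ or $\mathsf Q$. In (b), $D=\F$. This accounts for the pairs of type (I).

Consider type (II), and suppose first that $D=\mathsf Q$. Take $e$ as in Lemma~\ref{lem:idempotent}. Then $eRe\cong M_n(\F)\otimes\mathsf Q$, and the odd part of the ungraded center of $eRe$ is $\F\theta$. Hence $\theta^*=\gamma\theta$ with $\gamma^2=1$. This gives $e=(\theta^2)^*=-\gamma^2\theta^2=-e$, a contradiction.

So $D=\F$. The superinvolution turns the right $R$-module $W$ into an irreducible left $R$-module. Up to parity this module is isomorphic to $V$, since as a left module $R=V\otimes W$ is a sum of copies of $V$ and its parity shift. We obtain a nondegenerate homogeneous form $\beta$ on $V$ whose adjoint map is $*$. By Schur's lemma, $\beta$ is proportional to its supertranspose, so it is supersymmetric or skew-supersymmetric. A change of parity on $V$ interchanges these two options. This gives the last two rows of the table. In the purely even case, the operators displayed in (b) span $\Alt(R)$.

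Finally, if $\dim\g$ is countable, then so are $\dim R$, $\dim V$ and $\dim W$. A nondegenerate pairing of spaces of at most countable dimension admits dual bases \cite{Mac45}. Likewise, nondegenerate symmetric and alternating forms on such spaces admit orthonormal and symplectic bases, respectively. In these bases $\fs(A)$ is one of the listed direct limits.
\end{proof}

\begin{rem}
For $\F=\C$, the last column of Table~\ref{table1} consists of Baranov's three Lie algebras and the superalgebras considered in \cite{CP20}, with $\fq(\infty)$ replaced by its derived superalgebra. So that list misses no other finitary simple Lie superalgebra of countably infinite dimension.
\demo
\end{rem}

\section{Operators of small rank}\label{sec:rank}

A Lie superalgebra $\g$ is \emph{quasi-simple} if $\g=\g'\ne0$ and every proper ideal of $\g$ is central. In this section $V$ may have finite or infinite dimension, and $\g$ is not assumed to be finitary.

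\begin{theo}\label{thm:rank}
Let $\g\subseteq\End V$ be a quasi-simple irreducible Lie superalgebra over any field. Suppose that $\g$ contains a homogeneous non-nilpotent operator of finite rank $r$, and that
\[
\dim V>264\,r^6.
\]
Then $\g=\fs(A)$ for a standard pair $(A,*)$ on $V$.
\end{theo}
\begin{proof}
Let $x$ be the given operator. We first apply Lemma~\ref{lem:fitting} in $\End V$. The idempotent $e(x)$ is nonzero and has rank at most $r$, so the elements of $P$ have rank at most $2r$. If $P$ were zero, then $e(x)V$ would be a nonzero proper invariant subspace. So $P\ne0$, and $P$ is not central because $\ad x$ is injective on it. The ideal generated by $P$ is therefore all of $\g$. By Lemma~\ref{lem:fitting}, $P$ generates $\g$ as a Lie superalgebra. In particular, $\g$ consists of finite-rank operators.

Let $(A,*)$ be as in Lemma~\ref{lem:envelope}. From now on we compute $e=e(x)$ in $A$, and use the notation of Section~\ref{sec:tails}. For both types of pairs,
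\[
d\le2r^2,\qquad\dim xZ\le2r^2.
\]

Since $P$ generates $A$, the algebra $B$ is spanned by the elements $ey_1\cdots y_ke$ with homogeneous $y_i\in P$. Insert $e+f$ between consecutive letters and use $fPf=0$. This shows that $B$ is generated by the elements
\[
eye\quad\text{and}\quad eyfze=eyze-eyeze,
\]
where $y,z\in P$ are homogeneous. At most $d$ of these elements suffice, and together they involve at most $2d$ elements of $P$. Let $Y$ consist of those elements of $P$ and of $x$. As $e\in\gen{x}$, we have $B\subseteq\gen{Y}$.

By Lemma~\ref{lem:NB}(c), $c=\sum_{y\in Y}\dim yZ\le4d^2+2r^2$. Hence
\[
2cd+24d^3\le32d^3+4r^2d\le264\,r^6<\dim V\le\dim Z.
\]
Proposition~\ref{prop:criterion} and \eqref{eq:second} give $\fs(A)\subseteq\g=\g''\subseteq\fs(A)$.
\end{proof}

\begin{rem}
Non-nilpotency is necessary, already over $\C$. For $n\ge2$, the simple Lie superalgebra $W(n)$ of derivations of the Grassmann algebra $\Lambda(\xi_1,\dots,\xi_n)$ acts irreducibly on $\Lambda(\xi_1,\dots,\xi_n)/\C$. The derivation $\xi_1\cdots\xi_n\,\partial/\partial\xi_1$ acts with rank one. Yet $\dim W(n)=n2^n$ is too small, for large $n$, for the conclusion of the theorem to hold.

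We do not claim that the exponent $6$ is optimal. It cannot be lowered below $2$, because $E_{11}-E_{22}\in\fsl(n)$ has rank $2(n-2)$ on $\Lambda^2\C^n$.
\demo
\end{rem}

\appendix
\section{ }

The two facts below belong to the standard theory of associative superalgebras. We prove them here to make clear that they hold in every characteristic.

\begin{lem}\label{lem:A1}
Let $R\subseteq\End V$ be an irreducible associative superalgebra of finite-rank operators, and let $I$ be a nonzero ideal of $R$. Every finite-dimensional subspace of $V$ is fixed pointwise by an even element of $I$. Consequently, $R$ is simple.
\end{lem}
\begin{proof}
The vectors annihilated by $I$ form a proper submodule of $V$, which must be zero. So $Iv=V$ for every homogeneous $v\ne0$, and $v=cv$ for some even $c\in I$.

Let $v_1,\dots,v_k$ be homogeneous, and suppose that an even $b\in I$ fixes $v_1,\dots,v_{k-1}$. Choose an even $c\in I$ fixing $(1-b)v_k$. Then $b+c-cb=1-(1-c)(1-b)$ lies in $I$ and fixes all the $v_i$. The first assertion follows by induction.

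Given $a\in R$, choose $b\in I$ fixing $aV$ pointwise. Then $a=ba\in I$. Hence $I=R$ and $R^2=R$.
\end{proof}

\begin{lem}\label{lem:A2}
Let $(A,*)$ be a standard pair, let $e=e^*$ be a nonzero even idempotent, and let $B=eAe$.
\begin{enumerate}
\item $B$ is simple, or is a product of two simple superalgebras interchanged by $*$.
\item If $L$ is a finite-dimensional unital graded right $B$-module, then the space $\Hom_B(L,B)$ of all $B$-linear maps has dimension $\dim L$.
\end{enumerate}
\end{lem}
\begin{proof}
(a). It suffices to show that $eRe$ is simple for every nonzero even idempotent $e\in R$. If $J$ is a nonzero ideal of $eRe$, then $RJR=R$ by Lemma~\ref{lem:A1}. Therefore $eRe=(eRe)J(eRe)=J$.

(b). By the graded Wedderburn theorem, each simple factor of $B$ is a matrix superalgebra over a division superalgebra. Moreover, up to parity shifts, $L$ is a direct sum of modules $\varepsilon B$, where $\varepsilon$ is a diagonal matrix unit. Now $\Hom_B(\varepsilon B,B)\cong B\varepsilon$, and the column $B\varepsilon$ has the same dimension as the row $\varepsilon B$.
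\end{proof}

\begin{thebibliography}{BCM07}

\bibitem[BBZ04]{BBZ04} Y.~Bahturin, A.~Baranov and A.~Zalesski, Simple Lie subalgebras of locally finite associative algebras, \emph{J. Algebra} 281 (2004), 225--246.

\bibitem[Bar99a]{Bar99a} A.~Baranov, Complex finitary simple Lie algebras, \emph{Arch. Math.} 72 (1999), 101--106.

\bibitem[Bar99b]{Bar99b} A.~Baranov, Finitary simple Lie algebras, \emph{J. Algebra} 219 (1999), 299--329.

\bibitem[BS02]{BS02} A.~Baranov and H.~Strade, Finitary Lie algebras, \emph{J. Algebra} 254 (2002), 173--211.

\bibitem[BCM07]{BCM07} M.~Bre\v{s}ar, M.~Chebotar and W.~Martindale, \emph{Functional Identities}, Birkh\"auser, 2007.

\bibitem[CP20]{CP20} L.~Calixto and I.~Penkov, Integrable bounded weight modules of classical Lie superalgebras at infinity, arXiv:2007.03806.

\bibitem[CF18]{CF18} H.~Cuypers and Y.~Fleischmann, A geometric characterization of the classical Lie algebras, \emph{J. Algebra} 502 (2018), 1--23.

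\bibitem[GP20]{GP20} D.~Grantcharov and I.~Penkov, Simple bounded weight modules of $\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$, \emph{Transform. Groups} 25 (2020), arXiv:1807.01899.

\bibitem[GPS22]{GPS22} D.~Grantcharov, I.~Penkov and V.~Serganova, Bounded weight modules for basic classical Lie superalgebras at infinity, arXiv:2205.07138.

\bibitem[GS03]{GS03} R.~Guralnick and J.~Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} 268 (2003), 519--571.

\bibitem[Hal06]{Hal06} J.~Hall, Periodic simple groups of finitary linear transformations, \emph{Ann. of Math.} 163 (2006), 445--498.

\bibitem[Her69]{Her69} I.~Herstein, \emph{Topics in Ring Theory}, University of Chicago Press, 1969.

\bibitem[Jac56]{Jac56} N.~Jacobson, \emph{Structure of Rings}, American Mathematical Society, 1956.

\bibitem[Jac62]{Jac62} N.~Jacobson, \emph{Lie Algebras}, Interscience, 1962.

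\bibitem[LP00]{LP00} F.~Leinen and O.~Puglisi, Irreducible finitary Lie algebras over fields of positive characteristic, \emph{Math. Proc. Cambridge Philos. Soc.} 129 (2000), 1--8.

\bibitem[Mac45]{Mac45} G.~Mackey, On infinite-dimensional linear spaces, \emph{Trans. Amer. Math. Soc.} 57 (1945), 155--207.

\bibitem[Mon97]{Mon97} S.~Montgomery, Constructing simple Lie superalgebras from associative graded algebras, \emph{J. Algebra} 195 (1997), 558--579.

\bibitem[Pen04]{Pen04} I.~Penkov, Classically semisimple locally finite Lie superalgebras, \emph{Forum Math.} 16 (2004), 431--446.

\bibitem[Rac98]{Rac98} M.~Racine, Primitive superalgebras with superinvolution, \emph{J. Algebra} 206 (1998), 588--614.

\end{thebibliography}

\end{document}
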